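\documentclass[a4paper,aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bp}{\boldsymbol{p}}

\begin{document}

\title{Optimal stationary entanglement at large distances in an ion-chain reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phonons of an ion chain can entangle two heavy impurity ions whose transverse vibrations are initially squeezed. Simulations have indicated that this effect decays with distance, needs a cold chain, and needs the defects to be tuned to a zero of the spectral density. We show that all three restrictions can be lifted. We treat the infinite equidistant chain with the full Coulomb interaction, without rotating-wave or Markov approximations. For squeezing $s$ and thermal occupation $\bar n$ at the defect frequency, we prove that at weak coupling the stationary logarithmic negativity cannot exceed $\max\{0,s-\frac12\ln(2\bar n+1)\}$. This value is approached at arbitrarily large distance and at any temperature, in a time linear in the distance. It is also approached at the upper edge of the phonon band, on an open set of parameters. For fixed coupling we give the dependence on distance and temperature in closed form.
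\end{abstract}

\maketitle

\section{Introduction}

A small system in contact with a large one usually forgets how it was prepared. The harmonic crystal is the simplest setting in which this loss of memory can be derived from reversible dynamics \cite{Rubin,FKM}. It also shows that thermalization can be incomplete. When two oscillators share the crystal, one of their collective coordinates may escape damping, and the pair can then remain entangled indefinitely \cite{Paz,Wolf,Kajari}.

Here we study the realization of this effect analysed by Fogarty \emph{et al.} \cite{Fogarty} and Taketani \emph{et al.} \cite{Taketani}. Two heavy ions sit $d$ lattice spacings apart in a Coulomb chain. Their transverse vibrations, of frequency $\Omega$, are prepared in squeezed states. A laser then couples them with strength $\gamma$ to the axial phonons, which are at temperature $T$.

The simulations of Ref.~\cite{Taketani} showed that entanglement outlasts the transient, and they pointed to three restrictions. First, it decreases with $d$, apparently as a power law. Second, the temperature must lie below the defect frequency. In the nearest-neighbour version of the model, no amount of squeezing helped above a certain temperature \cite{Wolf}. Third, $\Omega$ must match a zero of the spectral density. Exact results for distant systems exist for couplings that conserve the number of excitations \cite{Tan,Chen,Facchi}. They do not cover a thermal Coulomb chain, and they leave open how much stationary entanglement is possible.

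We determine this amount at weak coupling. With $\hbar=k_B=1$ it is
\begin{equation}
E_*=\max\{0,\,s-\tfrac12\ln\theta\},\qquad \theta=\coth\frac{\Omega}{2T}=2\bar n+1 ,
\label{Estar}
\end{equation}
whatever the distance. We prove that no mirror-symmetric harmonic reservoir does better (Result 1). We then prove that the Coulomb chain comes arbitrarily close to $E_*$ at all large distances and at any temperature (Result 2), in a time proportional to $d$ (Result 3). Finally, we show that it also does so in a whole interval of trap frequencies, with no use of the zeros of the spectral density (Result 4).

Section \ref{sec:general} treats a general harmonic reservoir and relates the entanglement to its localized modes. Section \ref{sec:chain} finds all these modes for the Coulomb chain. The consequences for distance, temperature, time scales and tuning are derived in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} concludes.

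\section{Stationary entanglement in a harmonic reservoir}
\label{sec:general}

\subsection{Model and initial state}

We use mass-weighted coordinates $\br$ and momenta $\bp$. Mirror symmetry splits the dynamics into two sectors $\sigma=\pm$. For $t>0$ each has a Hamiltonian
\begin{equation}
H=\tfrac12\,\bp\cdot\bp+\tfrac12\,\br\cdot K\br,\qquad K=K_0+\gamma\,ww^T,\qquad \|w\|^2\le2,
\label{H}
\end{equation}
with $\gamma>0$. The matrix $K_0$ is real, symmetric and bounded, with strictly positive spectrum. It has a unit eigenvector $e$ with eigenvalue $\Omega_\sigma^2$, which describes the centre-of-mass or the relative vibration of the defects. We write $c_\sigma=w\cdot e$ and denote by $B$ the restriction of $K_0$ to the complement of $e$. We assume that the spectral measure of $e$ for $K$ has no singular continuous part, and verify this for the chain in Sec.~\ref{sec:response}.

Let $X_\sigma=e\cdot\br$ and $P_\sigma=e\cdot\bp$. The two defect oscillators have positions $(X_+\pm X_-)/\sqrt2$ and momenta $(P_+\pm P_-)/\sqrt2$. The reference frequency $\Omega$ is either one of $\Omega_\pm$, and $\delta=|\Omega_+^2-\Omega_-^2|$ measures the direct coupling between the defects.

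Initially each defect is in a momentum-squeezed vacuum with $s\ge0$, and all other modes of $K_0$ are thermal. The sectors are then uncorrelated at all times. In each of them the initial position and momentum covariances are
\begin{equation}
C_x=\frac{{\rm e}^{2s}}{2\Omega}\oplus a(B),\qquad C_p=\frac{\Omega\,{\rm e}^{-2s}}{2}\oplus b(B),\qquad
a(z)=\frac{\coth(\sqrt z/2T)}{2\sqrt z},\qquad b(z)=z\,a(z),
\end{equation}
and there are no position--momentum correlations.

Let $S_\sigma(t)$ be twice the covariance matrix of $(\sqrt\Omega X_\sigma,P_\sigma/\sqrt\Omega)$, so that the vacuum gives the identity. For the two defects, the diagonal blocks of the corresponding matrix are $(S_++S_-)/2$ and the off-diagonal blocks are $(S_+-S_-)/2$. The squared symplectic eigenvalues of its partial transpose \cite{Vidal} therefore have sum ${\rm tr}(S_-\,{\rm adj}\,S_+)$ and product $\det S_+\det S_-$, where adj is the adjugate. The logarithmic negativity is thus
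\begin{equation}
E_N(t)=\max\{0,-\tfrac12\ln\mathcal V(t)\},\qquad \mathcal V=\text{smallest eigenvalue of }S_-\,{\rm adj}\,S_+ .
\label{EN}
\end{equation}
We call $E_{\min}=\liminf_{t\to\infty}E_N(t)$ the stationary entanglement. In this section $\gamma$ and $\delta$ are small, and the constants in $O(\cdot)$ depend only on a lower bound for $\Omega$.

\subsection{Long-time limit and thermal noise}

Write $e=v+v'$, where $v$ is the projection of $e$ on the closed span of the eigenvectors of $K$. With $Z=\|v\|^2$ we have
\begin{equation}
v=Ze+v_B,\qquad v_B\perp e,\qquad \|v_B\|^2=Z-Z^2,\qquad\|v'\|^2=1-Z .
\end{equation}
The Heisenberg equations give $X_\sigma(t)=\br\cdot\cos(\sqrt Kt)e+\bp\cdot K^{-1/2}\sin(\sqrt Kt)e$ and $P_\sigma=\dot X_\sigma$.

The Gibbs state of $K$, with covariances $a(K)$ and $b(K)$, is stationary. The initial covariances differ from it by compact operators, because $K-K_0$ has rank one and $a,b$ are uniform limits of polynomials on the spectra. By the Riemann--Lebesgue lemma, the part of the evolved vectors that stems from $v'$ tends weakly to zero. Compact operators therefore annihilate it as $t\to\infty$, and
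\begin{equation}
S_\sigma(t)=S^{\rm loc}_\sigma(t)+S_\sigma^{\rm th}+o(1).
\label{split}
\end{equation}
Here $S^{\rm loc}_\sigma(t)$ belongs to $(v\cdot\br,v\cdot\bp)$, evolved from the true initial state, and $S^{\rm th}_\sigma$ belongs to $(v'\cdot\br,v'\cdot\bp)$ in the Gibbs state:
\begin{align}
S^{\rm loc}_\sigma(0)&={\rm diag}\Big(Z^2{\rm e}^{2s}+2\Omega\,v_B\cdot a(B)v_B,\ \ Z^2{\rm e}^{-2s}+\tfrac2\Omega\,v_B\cdot b(B)v_B\Big),\label{Sloc}\\
S^{\rm th}_\sigma&={\rm diag}\Big(2\Omega\,v'\cdot a(K)v',\ \ \tfrac2\Omega\,v'\cdot b(K)v'\Big).
\end{align}

One pair of inequalities controls all the noise terms. Since $a$ decreases and $b$ increases, $a(z)/a(\Omega^2)$ lies between $1$ and $\Omega^2/z$, while $b(z)/b(\Omega^2)$ lies between $1$ and $z/\Omega^2$. Moreover,
$$\frac{\Omega^2}{z}=1-\frac{z-\Omega^2}{\Omega^2}+\frac{(z-\Omega^2)^2}{z\Omega^2}.$$
Take a positive matrix $A$ and a vector with $\|\psi\|\le1$, and put $\rho=(A-\Omega^2)\psi$. The spectral theorem and the Cauchy--Schwarz inequality give, at every temperature,
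\begin{align}
-\frac{\|\rho\|}{\Omega^2}&\le\frac{\psi\cdot b(A)\psi}{b(\Omega^2)}-\|\psi\|^2\le\frac{\|\rho\|}{\Omega^2},\label{Lb}\\
-\frac{\|\rho\|}{\Omega^2}&\le\frac{\psi\cdot a(A)\psi}{a(\Omega^2)}-\|\psi\|^2\le\frac{\|\rho\|+\rho\cdot A^{-1}\rho}{\Omega^2}.\label{La}
\end{align}
Note that $2\Omega\,a(\Omega^2)=2b(\Omega^2)/\Omega=\theta$.

The vectors $\rho$ that we need are small. The definition of $K$ and the inequality $K\ge\gamma ww^T$ give
\begin{equation}
(K-\Omega_\sigma^2)e=\gamma c_\sigma w,\qquad \gamma\,w\cdot K^{-1}w\le1 .
\label{res}
\end{equation}
Spectral projections commute with $K$, and $\|K-K_0\|\le2\gamma$. With $\delta_\sigma=|\Omega_\sigma^2-\Omega^2|\le\delta$ it follows that
\begin{equation}
\|(K-\Omega^2)v'\|\le\delta_\sigma+2\gamma,\qquad\|(B-\Omega^2)v_B\|\le\delta_\sigma+4\gamma .
\label{res2}
\end{equation}
If Eqs.~\eqref{Lb} and \eqref{La} are applied to $v'$ at the frequency $\Omega_\sigma$, then $\rho\cdot K^{-1}\rho\le2\gamma$ by Eq.~\eqref{res}. Hence
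\begin{equation}
S_\sigma^{\rm th}=\theta\,[(1-Z)\openone+O(\gamma+\delta_\sigma)] .
\label{Sth}
\end{equation}

\subsection{An upper bound}

\noindent\textbf{Result 1.} \emph{Let $\eta=(2\delta+6\gamma)/\Omega^2<1$. For every reservoir of the form \eqref{H}, and all $s$ and $T$,}
\begin{equation}
E_{\min}\le E_*-\ln(1-\eta).
\label{upper}
\end{equation}

The vector $v$ is a norm limit of finite sums of eigenvectors. By Dirichlet's theorem on simultaneous approximation, there are times $t_n\to\infty$ with ${\rm e}^{i\sqrt Kt_n}v\to v$ in both sectors. Along these times $S_\sigma$ tends to $S^{\rm loc}_\sigma(0)+S^{\rm th}_\sigma$, which has the form
$${\rm diag}(Z^2{\rm e}^{2s}+N_x,\ Z^2{\rm e}^{-2s}+N_p),\qquad N_x,N_p\ge0 .$$
The lower bounds in Eqs.~\eqref{Lb} and \eqref{La}, together with Eq.~\eqref{res2}, give $Z^2\theta+N_{x,p}\ge\theta(1-\eta)$. The first entry is therefore at least $\min\{\theta,{\rm e}^{2s}\}(1-\eta)$, and the second is at least ${\rm e}^{-2s}(1-\eta)$.

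Each eigenvalue in Eq.~\eqref{EN} is the first entry of one sector times the second entry of the other. Thus $\lim\mathcal V(t_n)\ge\min\{\theta{\rm e}^{-2s},1\}(1-\eta)^2$, which proves Eq.~\eqref{upper}.

Dropping $N_x$ and $N_p$ instead gives a second bound, in terms of the weights $Z_\pm$ of the two sectors:
\begin{equation}
E_{\min}\le-\ln(Z_+Z_-).
\label{both}
\end{equation}
If $\Omega_\pm^2$ lie at a fixed distance from the continuous spectrum, Eq.~\eqref{res} and Chebyshev's inequality give $1-Z_\pm=O(\gamma^2)$. Protecting both modes therefore yields only $E_{\min}=O(\gamma^2)$.

\subsection{A single localized mode}

Suppose now that $K$ has exactly one eigenvalue $z_b$, that it lies in sector $\sigma$, and that $z_b-\Omega_\sigma^2=O(\gamma)$. From here on $\Omega$ is the frequency of this protected sector. In the other sector $v=0$, so Eq.~\eqref{Sth} gives $S_{-\sigma}\to\theta[\openone+O(\gamma+\delta)]$.

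In the protected sector, $S^{\rm loc}_\sigma(t)$ follows from Eq.~\eqref{Sloc} by harmonic evolution at frequency $\sqrt{z_b}$. In our scaled variables this evolution has singular values $1+O(\gamma)$. By Eqs.~\eqref{Lb} and \eqref{res2}, the second entry in Eq.~\eqref{Sloc} equals $Z^2{\rm e}^{-2s}+\theta[Z-Z^2+O(\gamma)]$. By the lower bound in Eq.~\eqref{La}, the first entry is at least as large, up to the same error. Adding Eq.~\eqref{Sth}, we obtain for all sufficiently late times
\begin{equation}
\mathcal V(t)=\theta\,\Big\{Z^2{\rm e}^{-2s}+\theta\,[1-Z^2+O(\gamma)]\Big\}\,[1+O(\gamma+\delta)] .
\label{main}
\end{equation}
As $Z\to1$ and $\gamma,\delta\to0$, this saturates Result 1.

The choice of the squeezed quadrature matters here. In a weakly confined chain the ions have large static displacements, which the sudden coupling passes on to the position of the localized mode. This noise is the term $\rho\cdot B^{-1}\rho$ in Eq.~\eqref{La}. With momentum squeezing it affects only the antisqueezed quadrature and drops out of Eq.~\eqref{main}.

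\subsection{Discussion}

For two oscillators coupled to the same point of a bath, the relative motion decouples exactly. The value $E_*$ is then the weak-coupling limit of the results of Paz and Roncaglia \cite{Paz}. At finite separation and without a localized mode, asymptotic entanglement has only a microscopic range \cite{Zell}. That localized modes extend this range was discovered in Refs.~\cite{Wolf,Fogarty,Taketani}.

These modes are bound states in the continuum \cite{Chen,Facchi}. In the rotating-wave approximation and at zero temperature, Chen, Yang and An found that their weight has the form $(1+{\rm const}\times\gamma^2d)^{-1}$ \cite{Chen}. That a weaker coupling can offset a larger distance can be read from their formula. Tan, Zhang and Li obtained stationary entanglement from squeezed cavity fields in a related waveguide model \cite{Tan}. Equation \eqref{main} includes the thermal noise and the counter-rotating terms, with errors that are uniform in the distance, the temperature and the squeezing, and Result 1 identifies the optimum. Schemes with continuous driving \cite{Galve,Woolley,Govia} use an additional resource and are not subject to that bound.

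\section{Coulomb chain with two heavy ions}
\label{sec:chain}

\subsection{Axial and transverse vibrations}

We take the Hamiltonian of Refs.~\cite{Fogarty,Taketani} for an infinite chain of equidistant ions. The light ions have unit mass. The defects, at sites $0$ and $d$, have mass $M=1+\Delta$ with $\Delta>0$. The axial Coulomb spring constant between neighbours is set to one. The potential energy of the axial displacements $q_j$ and the transverse displacements $x_j$ is, for $t>0$,
\begin{equation}
V=\tfrac12\,q\cdot(\nu^2+L)q+\tfrac12\sum_jU_jx_j^2-\tfrac14\,x\cdot Lx+\frac\gamma2\sum_{j=0,d}(x_j-q_j)^2,\qquad (Lq)_j=\sum_{l\ne j}\frac{q_j-q_l}{|j-l|^3}.
\end{equation}
Here $\nu>0$ is the axial trap frequency. The transverse confinement is $U_j=U$ for the light ions and $U_j=W$ for the defects, and $W$ is our tuning parameter. The second transverse direction decouples.

The Fourier symbol of $L$ is
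\begin{equation}
\lambda(k)=2\sum_{j\ge1}\frac{1-\cos jk}{j^3},\qquad\lambda''(k)=-2\ln\Big(2\sin\frac k2\Big),\qquad\Lambda\equiv\lambda(\pi)=\tfrac72\zeta(3).
\end{equation}
In squared frequency, the axial band is $[\nu^2,\nu^2+\Lambda]$ and the transverse band is $[U-\Lambda/2,U]$. We assume $U>3\Lambda/2$ and small $\nu$, so that a gap separates them.

The reflection $j\to d-j$ defines the two sectors. Let $n_\sigma$ be the unit vector with entries $1/\sqrt2$ at site $0$ and $\sigma/\sqrt2$ at site $d$, and put $q_\sigma=n_\sigma\cdot q$ and $x_\sigma=n_\sigma\cdot x$. The laser term in sector $\sigma$ is $\gamma(x_\sigma-q_\sigma)^2/2$, which has the form \eqref{H} with $\|w\|^2=2/M$.

The vector $e$ is the transverse normal mode that the heavy ions split off below the transverse band \cite{Taketani}. We keep $\Omega^2$ in a fixed compact subinterval of $(0,U-\Lambda/2)$. Constants may from now on depend on $M$, $U$ and the fixed intervals that we specify. Unless stated otherwise, they do not depend on $d,\gamma,\nu,s$ or $T$.

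\subsection{Spectral density}

All response functions follow from
\begin{equation}
g_\sigma(y)=n_\sigma\cdot(L-y)^{-1}n_\sigma=\frac1\pi\int_0^\pi\frac{1+\sigma\cos k'd}{\lambda(k')-y}\,dk' .
\end{equation}
To evaluate it, insert $j^{-3}=\frac12\int_0^\infty\tau^2{\rm e}^{-j\tau}d\tau$ in $\lambda$ and sum over $j$. This gives $\lambda(k)=\Phi(2-2\cos k)$ with
\begin{equation}
\Phi(u)=\frac12\int_0^\infty\tau^2\coth\frac\tau2\;\frac{u}{u+4\sinh^2(\tau/2)}\,d\tau .
\end{equation}
Thus $\Phi$ is increasing and concave, and $\Phi'(4)=-\lambda''(\pi)/2=\ln2$. The Cauchy--Schwarz inequality applied to the integral gives $[\Phi(u)-\Phi(u_0)]^2\le\Phi'(u)\Phi'(u_0)(u-u_0)^2$.

We now separate the pole, a device known from the theory of complete Bernstein functions \cite{Kwasnicki}:
\begin{equation}
\frac1{\Phi(u)-\Phi(u_0)}=\frac1{\Phi'(u_0)(u-u_0)}+R(u).
\label{pole}
\end{equation}
Concavity gives $R\ge0$, and the Cauchy--Schwarz bound gives $R'\le0$. The first term is the resolvent of a nearest-neighbour chain. With $u_0=2-2\cos k$ and $0<k<\pi$ we find
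\begin{equation}
g_\sigma(\lambda(k)+i0)=\frac{i\,(1+\sigma{\rm e}^{ikd})}{\lambda'(k)}+r_\sigma(k),\qquad
r_\sigma(k)=\frac1\pi\int_0^\pi(1+\sigma\cos k'd)\,R(2-2\cos k')\,dk' .
\label{g}
\end{equation}
Since $0\le R\le R(0)$,
\begin{equation}
0\le\lambda(k)\,r_\sigma(k)\le\frac{\lambda(k)\cot(k/2)}{\lambda'(k)}-1 .
\label{rbound}
\end{equation}
On compact subsets of $(0,\pi)$, the functions $r_\sigma$ and $r_\sigma'$ are bounded uniformly in $d$, and $r_\pm$ tend to a common limit $r$ as $d\to\infty$.

The imaginary part of $g_\sigma$ is proportional to $1+\sigma\cos kd$. The spectral density therefore vanishes at $k=\pi\ell/d$, $\ell=1,\dots,d-1$, in the sector $\sigma=-(-1)^\ell$. We call these points nodes.

We also need the behaviour above the band, at $y=\Lambda+\kappa^2$. Let $\sigma=(-1)^d$ and substitute $k'\to\pi-k'$. The numerator becomes $1+\cos k'd$ in sector $\sigma$ and $1-\cos k'd$ in sector $-\sigma$. In the latter, Eq.~\eqref{pole} with $u_0=4$ and Fej\'er's integral give
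\begin{equation}
g_{-\sigma}(\Lambda)=-\frac{d}{2\ln2}+O(1).
\label{edge1}
\end{equation}
In sector $\sigma$ we use $\Phi(u)\ge\Lambda u/4$ to compare with a nearest-neighbour resolvent, whose Fourier coefficients are positive. Together with $y-\lambda\ge\kappa^2$, this gives
\begin{equation}
-g_\sigma(y)\ge\frac1{\kappa\sqrt{\kappa^2+\Lambda}},\qquad 0<g_\sigma'(y)\le\frac{|g_\sigma(y)|}{\kappa^2}.
\label{edge2}
\end{equation}

\subsection{Response of the defects}
\label{sec:response}

In each sector the defects change the masses and the confinement only along $n_\sigma$. At squared frequency $z$ and without the laser, the axial response at the defects is therefore
\begin{equation}
\chi_\sigma(z)=\frac{g}{1-\Delta z\,g},\qquad g=g_\sigma(z-\nu^2).
\end{equation}
The transverse response is $1/[W-G_\sigma(z)]$, where
\begin{equation}
G_\sigma(z)=U+\Delta z-\frac1{h_\sigma(z)},\qquad h_\sigma(z)=-2g_\sigma(2U-2z).
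\end{equation}
Below the transverse band $h_\sigma>0$ and $h_\sigma'\ge h_\sigma^2$, so $G_\sigma'\ge M$. The defect mode is determined by $G_\sigma(\Omega_\sigma^2)=W$, and $c_\sigma^2=1/G_\sigma'(\Omega_\sigma^2)$.

On compact sets below this band, $G_\sigma$ and its derivatives are bounded uniformly in $d$. The difference $h_+-h_-$ is a $d$-th Fourier coefficient of a periodic function with integrable second derivative. Hence, uniformly on such sets,
\begin{equation}
G_+-G_-=o(d^{-2}),\qquad\delta=o(d^{-2}).
\label{small}
\end{equation}
If the transverse motion of the light ions is frozen, the defect oscillators are exactly the displacements of the two heavy ions. Everything below then holds with $G_\sigma=Mz+\zeta(3)-\sigma/(2d^3)$ and $c_\sigma^2=1/M$.

With the laser on, the resolvent formula for a rank-one perturbation gives
$$e\cdot(K-z)^{-1}e=\frac1{\Omega_\sigma^2-z}-\frac{c_\sigma^2}{(\Omega_\sigma^2-z)^2}\Big[\frac1\gamma+\chi_\sigma+\frac1{W-G_\sigma}\Big]^{-1}.$$
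This is rational in $z$, $g$ and $h_\sigma$, so it continues meromorphically across the real axis except at the four band edges. There is thus no singular continuous part. We rearrange it as
\begin{equation}
e\cdot(K-z)^{-1}e=\frac{Y_\sigma(z)}{W-F_\sigma(z)}+\Big[\frac1{\Omega_\sigma^2-z}-\frac{c_\sigma^2(W-G_\sigma)}{(\Omega_\sigma^2-z)^2}\Big],
\label{resolvent}
\end{equation}
\begin{equation}
F_\sigma=G_\sigma-\frac\gamma{1+\gamma\chi_\sigma},\qquad Y_\sigma=c_\sigma^2\Big(\frac{G_\sigma-W}{z-\Omega_\sigma^2}\Big)^2 .
\end{equation}
The pole in the bracket of Eq.~\eqref{resolvent} cancels, so the bracket is real and analytic below the transverse band.

\subsection{Localized modes}
\label{sec:modes}

An eigenvector with eigenvalue $z$ obeys, with the laser force $f=\gamma(x_\sigma-q_\sigma)$,
\begin{align}
(\nu^2+L-z)\,q&=\alpha\,n_\sigma,&\alpha&=f+\Delta z\,q_\sigma,\label{eq1}\\
(U-L/2-z)\,x&=\beta\,n_\sigma,&\beta&=-f+(U-W+\Delta z)\,x_\sigma .\label{eq2}
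\end{align}
The matrix $L$ has no eigenvectors. So $\alpha=0$ would give in turn $q=0$, $f=0$, $x_\sigma=0$, $\beta=0$ and $x=0$. In the same way $\beta\neq0$.

The Fourier transforms of $q$ and $x$ must be square integrable. Hence $z$ can lie in a band only at a node. Band edges are excluded, because there the transform of $n_\sigma$ vanishes at most linearly, while $\lambda$ is quadratic up to a logarithm. We then have $q_\sigma=g\alpha$ and $x_\sigma=h_\sigma\beta$, and below the transverse band the eigenvalue condition is $W=F_\sigma(z)$. For small $\gamma$ there are four cases.

(i) \emph{There is no eigenvalue $z\le\nu^2$ if $\nu^2\le\gamma/(4\Delta)$.} The quadratic form of $K-\nu^2$ is at least
$$q\cdot Lq-\Delta\nu^2q_\sigma^2+\gamma(x_\sigma-q_\sigma)^2+M(\Omega_\sigma^2-\nu^2)x_\sigma^2 .$$
The last two terms add up to at least $\gamma q_\sigma^2/2$. The form is therefore positive for $q\ne0$.

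(ii) \emph{There is no eigenvalue $z\ge U-\Lambda/2$.} Here $g<0$. Also $h_\sigma\le0$, both above the transverse band and, by Eq.~\eqref{rbound}, at its nodes. From $W=G_\sigma(\Omega_\sigma^2)<U+\Delta\Omega_\sigma^2$ we get $U-W+\Delta z>\Delta(z-\Omega_\sigma^2)$. Equations \eqref{eq1} and \eqref{eq2} then give $|q_\sigma|\le|f|/(\Delta z)$ and $|x_\sigma|\le|f|/[\Delta(z-\Omega_\sigma^2)]$. So $|f|\le O(\gamma)|f|$, which forces $f=q_\sigma=\alpha=0$.

(iii) \emph{In the gap each sector has at most one eigenvalue.} Here $\chi_\sigma$ is increasing and lies in $(-1/(\Delta z),0)$. Thus $F_\sigma=G_\sigma+O(\gamma)$ is strictly increasing. The eigenvalue exists if and only if $W>F_\sigma(\nu^2+\Lambda)$, and it lies within $O(\gamma)$ of $\Omega_\sigma^2$.

(iv) \emph{Each node of the axial band is an eigenvalue for at most one value of $W$,} namely $W=F_\sigma(\nu^2+\lambda(k))$.

The weight of an eigenvalue $z_b$ is $Z=Y_\sigma(z_b)/F_\sigma'(z_b)$, by Eq.~\eqref{resolvent}. If $\chi_\sigma(z_b)=O(1)$, then $z_b-\Omega_\sigma^2=O(\gamma)$, and
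\begin{equation}
\frac1Z=\big[1+\gamma^2c_\sigma^2\chi_\sigma'(z_b)\big][1+O(\gamma)],\qquad\chi_\sigma'=\frac{g'+\Delta g^2}{(1-\Delta z\,g)^2}.
\label{Z}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Dependence on distance and temperature}

Fix a compact interval $I\subset(0,\pi)$ on which the right-hand side of Eq.~\eqref{rbound} is below $1/\Delta$. Such intervals exist for every mass ratio, since that expression tends to zero as $k\to0$. At $k=\pi/3$ it is about $0.37$, so a neighbourhood of $\pi/3$ is allowed for In$^+$ in Ca$^+$, where $M\approx2.87$. For small $\nu$, the factor $1-\Delta z\,r_\sigma$ is bounded away from zero on $I$.

\medskip
\noindent\textbf{Result 2.} \emph{There are $d_0$ and $\gamma_0$ with the following property. Let $d\ge d_0$, let $k\in I$ be a node of sector $\sigma$, and tune $W=F_\sigma(z_b)$ with $z_b=\nu^2+\lambda(k)$. For every $\gamma\le\gamma_0$, apart from at most $2d$ values, and for all sufficiently small $\nu$, Eq.~\eqref{main} holds for all $s$ and $T$ with}
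\begin{equation}
Z=\frac1{1+\xi},\qquad\xi=\frac{c_\sigma^2\,\gamma^2d}{\lambda'(k)^2\,[1-\Delta z_b\,r_\sigma(k)]^2}.
\label{xi}
\end{equation}

By case (iv), $z_b$ is an eigenvalue. At the node, Eq.~\eqref{g} gives $g=r_\sigma$ and $g'=d/\lambda'(k)^2+O(1)$. Equation \eqref{Z} then yields Eq.~\eqref{xi} up to a factor $1+O(\gamma)$, which the error in Eq.~\eqref{main} absorbs.

It remains to exclude other eigenvalues. Both $\Omega_\pm^2$ stay away from the gap, so cases (i)--(iii) give none. Another node $\tilde z$, in sector $\tilde\sigma$, is an eigenvalue only if
$$G_{\tilde\sigma}(\tilde z)-G_\sigma(z_b)=\frac\gamma{1+\gamma\chi_{\tilde\sigma}(\tilde z)}-\frac\gamma{1+\gamma\chi_\sigma(z_b)} .$$
Set $\nu=0$. The left-hand side is independent of $\gamma$. It is nonzero for large $d$, because $|\tilde z-z_b|\ge{\rm const}/d$, $G_\pm'\ge M$, and Eq.~\eqref{small} holds. The right-hand side is rational in $\gamma$, of degree at most two, and vanishes at $\gamma=0$. Each node thus excludes at most two values of $\gamma$. For any other $\gamma$, the two sides remain different at small $\nu$ by continuity. This completes the proof.

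Up to the errors displayed in Eq.~\eqref{main}, the late-time entanglement is the positive part of
\begin{equation}
E_N=-\frac12\ln\Big[\theta^2-\frac{\theta\,(\theta-{\rm e}^{-2s})}{(1+\xi)^2}\Big].
\label{law}
\end{equation}
The distance enters essentially through $\gamma^2d$ alone. Given any $s$, $T$ and $\epsilon>0$, choose a small $\mu>0$ and, at each distance, an allowed coupling with $\mu/2\le\gamma^2d\le\mu$. Then $\xi=O(\mu)$, while $\gamma$ and $\delta$ vanish as $d\to\infty$. Hence
\begin{equation}
E_{\min}\ge E_*-\epsilon\qquad\text{for all sufficiently large }d .
\end{equation}
The entanglement therefore need not decay with distance, and the chain need not be cold. The condition ${\rm e}^{2s}>2\bar n+1$ is sufficient, and by Result 1 it cannot be relaxed in the weak-coupling limit.

Equation \eqref{law} also describes what happens at fixed coupling. At $T=0$ the entanglement first falls linearly with $d$, the trend reported in Refs.~\cite{Wolf,Fogarty}. For $1\ll\xi\ll\gamma^{-1/2}$ it becomes $(1-{\rm e}^{-2s})/(2\xi^2)$. This is a power law, as Ref.~\cite{Taketani} suggested, and its exponent is $-2$. At $T>0$ the power law is cut off. For every $s$, Eq.~\eqref{law} gives no entanglement once
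\begin{equation}
1+\xi\ge\cosh\frac{\Omega}{2T}.
\end{equation}
A limiting temperature that no squeezing overcomes, as seen in Ref.~\cite{Wolf}, is thus a consequence of holding $\gamma^2d$ fixed.

\subsection{Time needed to reach the stationary value}

A weaker coupling slows the dynamics. We now show that the time needed grows only linearly with $d$, the scaling anticipated in Ref.~\cite{Fogarty}. The direct Coulomb coupling acts on the much longer scale $1/\delta\gg d^2$.

\medskip
\noindent\textbf{Result 3.} \emph{Fix $s$, $T$ and $\mu>0$. Let $d\to\infty$ with $\gamma^2=\mu/d$, tuning as in Result 2 to nodes that converge to some $k\in I$. Let $\nu\to0$ with $\nu d$ bounded away from zero. For every $\epsilon>0$ there is a $\tau$ such that, for all large $d$,}
\begin{equation}
\big|\mathcal V(t)-\theta[Z^2{\rm e}^{-2s}+\theta(1-Z^2)]\big|\le\epsilon\qquad\text{\emph{for all} }t\ge\tau d,
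\end{equation}
\emph{where $Z$ is given by Eq.~\eqref{xi}. No values of $\gamma$ have to be excluded.}
\medskip

In this proof the errors may depend on $s$, $T$ and $\mu$. Since $\delta\to0$, we may identify $\Omega$ with $\Omega_\sigma$ in each sector.

We first express $S_\sigma(t)$ through the amplitude $\mathcal A_\sigma(t)=e\cdot\psi_t$, where $\psi_t={\rm e}^{i\sqrt Kt}e$. Any quadrature can be written as
$$\cos\varphi\,\sqrt\Omega X_\sigma(t)+\sin\varphi\,P_\sigma(t)/\sqrt\Omega=\sqrt\Omega\,\br\cdot\psi_x+\bp\cdot\psi_p/\sqrt\Omega .$$
The vectors $\psi_x$ and $\psi_p$ differ in norm from the real and imaginary parts of ${\rm e}^{i\varphi}\psi_t$ by at most $\|(K^{1/2}/\Omega-1)e\|$ and $\|(\Omega K^{-1/2}-1)e\|$. By Eq.~\eqref{res}, both norms are $O(\sqrt\gamma)$. For $\psi_p$ this suffices: $C_p$ is uniformly bounded, and Eq.~\eqref{Lb} applies to the reservoir component of ${\rm Im}({\rm e}^{i\varphi}\psi_t)$ with $\|\rho\|=O(\gamma)$.

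For $\psi_x$ we must also control the last term of Eq.~\eqref{La}. We have $\psi_x=\mathcal F(K)e$ with $\mathcal F$ bounded uniformly in $t$, so that
$$(K_0-\Omega^2)\psi_x=\gamma c_\sigma\mathcal F(K)w-\gamma(w\cdot\psi_x)w .$$
Put $\chi_0=w\cdot K_0^{-1}w$. Then $K_0^{-1}\le(1+\gamma\chi_0)K^{-1}$ and $w\cdot K^{-1}w=\chi_0/(1+\gamma\chi_0)$. These relations give $\rho\cdot B^{-1}\rho=O(\gamma^2\chi_0)$ for the reservoir component. Now $\chi_0=g_\sigma(-\nu^2)+O(1)=o(1/\nu)$, because $\lambda(k')/k'^2\to\infty$ as $k'\to0$. Hence $\gamma^2\chi_0\to0$. It follows that $S_\sigma(t)$ has the eigenvalues
\begin{equation}
|\mathcal A_\sigma(t)|^2{\rm e}^{\pm2s}+\theta\,\big(1-|\mathcal A_\sigma(t)|^2\big)+o(1),
\label{channel}
\end{equation}
uniformly in $t\ge0$.

We next determine the amplitudes. Define a scaled detuning $D$ by $\sqrt z=\sqrt{z_b}+\gamma^2D/(2\sqrt{z_b})$. At fixed real $D$, Eq.~\eqref{g} gives
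$$g\to r+\frac{i}{\lambda'}\big(1\mp{\rm e}^{i\mu D/\lambda'}\big),\qquad\chi\to\tilde\chi_\mp(D)=\frac{g}{1-\Delta\lambda g},$$
with the upper sign in the protected sector. Here $r$, $\lambda$ and $\lambda'$ are evaluated at $k$. Let $\chi_b=r/(1-\Delta\lambda r)$ and $c=\lim c_\sigma$. By Eqs.~\eqref{small} and \eqref{resolvent}, the spectral density of $e$ in the variable $D$ converges for $D\ne0$ to $\pi^{-1}{\rm Im}\,m_\mp(D)$, where
\begin{equation}
m_\mp(D)=-\frac1{D+c^2[\tilde\chi_\mp(D)-\chi_b]} .
\end{equation}

For ${\rm Im}\,D\ge0$, the limiting $g$ lies in a disc in the upper half-plane that touches the real axis only at $r$. Since $\Delta\lambda r<1$, the function $\tilde\chi_\mp$ is bounded and analytic there, with nonnegative imaginary part. So $m_\mp$ maps the upper half-plane to itself and behaves as $-1/D$ at infinity. It is therefore the Stieltjes transform of a probability measure.

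A real pole of $m_\mp$ requires ${\rm Im}\,\tilde\chi_\mp=0$, hence $g=r$, hence $D=0$. This occurs only for the upper sign, with weight $\lim1/(1+\xi)$. By Eq.~\eqref{Z}, the atom at finite $d$ converges to the same weight. The densities thus converge pointwise and no mass is lost, so they converge in $L^1$ by Scheff\'e's lemma.

Consequently, uniformly in $t$,
$$|\mathcal A_\sigma(t)|=\big|Z+\hat p_-(\gamma^2t/2\sqrt{z_b})\big|+o(1),\qquad|\mathcal A_{-\sigma}(t)|=\big|\hat p_+(\gamma^2t/2\sqrt{z_b})\big|+o(1),$$
where $\hat p_\mp$ are the Fourier transforms of the limiting densities. They do not depend on $d$ and vanish at infinity. Since $\gamma^2t=\mu t/d$, inserting these amplitudes in Eqs.~\eqref{channel} and \eqref{EN} proves Result 3.

\subsection{Entanglement without fine tuning}

A mode at a node is destroyed by an arbitrarily small detuning, whereas an isolated eigenvalue is not. The upper edge of the axial band provides a single isolated mode.

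It is known from waveguide QED that one of two bound states can dissolve into the band while the other survives \cite{Calajo}. A band edge has also been found numerically to extend the range of bath-mediated entanglement \cite{Queisser}. In the ion chain the excess mass of the defects keeps $\chi_\sigma$ finite at the edge. This allows the surviving mode to keep almost all its weight on the defects.

\medskip
\noindent\textbf{Result 4.} \emph{Fix $0<\mu\le1$ and let $\gamma^2=\mu/d$. For all sufficiently large $d$ there is an interval of values of $W$, of length $[1+o(1)]\,\mu\ln2/(\Delta\Lambda d)^2$, in which $\Omega^2=\Lambda+O(\gamma)$. For every $W$ in this interval, apart from at most $d-1$ values, and for all sufficiently small $\nu$, Eq.~\eqref{main} holds for all $s$ and $T$ with $Z=1-O(\sqrt\mu)$. The constant in this estimate is independent of $\mu$.}
\medskip

Let $\sigma=(-1)^d$ and first set $\nu=0$. By Eqs.~\eqref{edge1} and \eqref{edge2}, the responses at the edge are
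$$\chi_\sigma(\Lambda)=-\frac1{\Delta\Lambda},\qquad\chi_{-\sigma}(\Lambda)=-\frac1{\Delta\Lambda+2\ln2/d+O(d^{-2})} .$$
Using Eq.~\eqref{small}, the two thresholds of case (iii) differ by
\begin{equation}
F_{-\sigma}(\Lambda)-F_\sigma(\Lambda)=\frac{2\ln2}{(\Delta\Lambda)^2}\,\frac{\gamma^2}{d}\,[1+o(1)]>0 .
\label{window}
\end{equation}
Take $W$ in the upper half of the open interval between them, and omit the values of case (iv). Sector $\sigma$ then has one eigenvalue in the gap, and sector $-\sigma$ has none. These conditions are strict inequalities, so they persist for small $\nu$. Cases (i) and (ii) exclude any further eigenvalue.

To bound the weight, write $z_b=\nu^2+\Lambda+\kappa^2$. In the gap $\chi_\sigma=-1/(\Delta z+1/|g|)$. By Eq.~\eqref{edge2}, it changes by $O(\kappa)$ between the edge and $z_b$. With positive constants $C_1$ and $C_2$ we therefore have
$$C_1\gamma^2/d\le W-F_\sigma(\nu^2+\Lambda)=F_\sigma(z_b)-F_\sigma(\nu^2+\Lambda)\le C_2(\kappa^2+\gamma^2\kappa).$$
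Hence $\kappa$ is at least a constant times $\min\{\gamma/\sqrt d,\,1/d\}=\sqrt\mu/d$. Equations \eqref{Z} and \eqref{edge2} give $\chi_\sigma'(z_b)=O(1+g'/g^2)=O(1/\kappa)$. So $\gamma^2\chi'_\sigma(z_b)=O(\sqrt\mu)$, which proves the claim.

For small $\mu$ the stationary entanglement thus approaches $E_*$ at $\Omega=\sqrt\Lambda$, where $\theta$ takes its smallest value in the band. By Eq.~\eqref{both}, moving the defects a fixed distance into the gap gives only $O(\gamma^2)$. In the limit of weak coupling, large distance and weak axial confinement, the optimum over all the tunings we consider is therefore
\begin{equation}
\max\Big\{0,\ s-\frac12\ln\coth\frac{\sqrt\Lambda}{2T}\Big\}.
\end{equation}

Exact mirror symmetry is not needed either. Fix all parameters as in Result 4, with $\nu>0$, and let the laser produce slightly different couplings and transverse shifts at the two defects. Then $K$ changes by a matrix of small norm, and the isolated eigenvector changes continuously. The resolvent elements remain rational in $z$, $g_\pm$ and $h_\pm$, so Eq.~\eqref{split} carries over to the joint covariance of the two defects.

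New eigenvalues may appear, but their number is bounded. Outside the bands this holds because $K$ is a finite-rank perturbation of the uniform chain. Inside the bands, the argument following Eq.~\eqref{eq2} still requires $\sin kd=0$. As the asymmetry vanishes, the spectral measures converge weakly to measures with no atom other than $z_b$, so the weights of the new eigenvalues tend to zero. Since $C_x$ and $C_p$ are bounded, $E_{\min}$ is continuous at the symmetric point.

\section{Conclusions}
\label{sec:conclusions}

We have determined the largest stationary entanglement that a weakly coupled thermal ion chain can create between two identically squeezed defects. It equals the value known for two oscillators at the same point of a bath. The chain approaches it at arbitrarily large distance and at any temperature, provided that $\gamma^2d$ is small. At a node of the spectral density this takes a time linear in the distance. At the upper band edge it occurs on an open set of parameters, which includes small asymmetries between the defects.

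These statements concern an infinite, equidistant, harmonic chain without external heating. We have not made the constants $d_0$ and $\gamma_0$ explicit, and the upper bound is sharp only at weak coupling. The window at the band edge narrows as $d^{-2}$, and we have no bound on the relaxation time there. Extending the results to the inhomogeneous chain of a harmonic Paul trap, and to the anharmonic corrections that matter at strong squeezing and high temperature, remains open.

\begin{thebibliography}{99}

\bibitem{Rubin} R. J. Rubin, Phys. Rev. {\bf 131}, 964 (1963).

\bibitem{FKM} G. W. Ford, M. Kac, and P. Mazur, J. Math. Phys. {\bf 6}, 504 (1965).

\bibitem{Paz} J. P. Paz and A. J. Roncaglia, Phys. Rev. Lett. {\bf 100}, 220401 (2008); Phys. Rev. A {\bf 79}, 032102 (2009).

\bibitem{Wolf} A. Wolf, G. De Chiara, E. Kajari, E. Lutz, and G. Morigi, Europhys. Lett. {\bf 95}, 60008 (2011).

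\bibitem{Kajari} E. Kajari, A. Wolf, E. Lutz, and G. Morigi, Phys. Rev. A {\bf 85}, 042318 (2012).

\bibitem{Fogarty} T. Fogarty, E. Kajari, B. G. Taketani, A. Wolf, Th. Busch, and G. Morigi, Phys. Rev. A {\bf 87}, 050304 (2013).

\bibitem{Taketani} B. G. Taketani, T. Fogarty, E. Kajari, Th. Busch, and G. Morigi, Phys. Rev. A {\bf 90}, 012312 (2014); arXiv:1402.1360.

\bibitem{Tan} H.-T. Tan, W.-M. Zhang, and G.-X. Li, arXiv:1103.4021.

\bibitem{Chen} C. Chen, C.-J. Yang, and J.-H. An, Phys. Rev. A {\bf 93}, 062122 (2016); arXiv:1601.02303.

\bibitem{Facchi} P. Facchi, M. S. Kim, S. Pascazio, F. V. Pepe, D. Pomarico, and T. Tufarelli, Phys. Rev. A {\bf 94}, 043839 (2016).

\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).

\bibitem{Zell} T. Zell, F. Queisser, and R. Klesse, Phys. Rev. Lett. {\bf 102}, 160501 (2009).

\bibitem{Galve} F. Galve, L. A. Pach\'on, and D. Zueco, Phys. Rev. Lett. {\bf 105}, 180501 (2010).

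\bibitem{Woolley} M. J. Woolley and A. A. Clerk, Phys. Rev. A {\bf 89}, 063805 (2014).

\bibitem{Govia} L. C. G. Govia, A. Lingenfelter, and A. A. Clerk, arXiv:2110.06201.

\bibitem{Kwasnicki} M. Kwa\'snicki, Studia Math. {\bf 206}, 211 (2011).

\bibitem{Calajo} G. Calaj\'o, F. Ciccarello, D. Chang, and P. Rabl, Phys. Rev. A {\bf 93}, 033833 (2016).

\bibitem{Queisser} F. Queisser, T. Zell, and R. Klesse, arXiv:1111.5531.

\end{thebibliography}
\end{document}
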